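# Exact spin-correlation amplitude of spin-orbit coupled repulsive Fermi atoms in a one-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-distance spin correlation of the half-filled spin-orbit coupled Hubbard chain, including its amplitude, for every repulsion $U>0$ and every spin-orbit strength $\lambda$. We first prove that the spin matrix elements between magnon states of the Hubbard chain equal those of the Heisenberg chain times an explicit factor. Standard Bethe-ansatz thermodynamics then gives the spectral weights of the spinon states. The staggered correlation at distance $r$ is asymptotically that of the Heisenberg chain at distance $I_0r$. Here $I_0=I_0(2\pi\sqrt{t^2+\lambda^2}/U)$ is a modified Bessel function and $t$ is the hopping. The peak of the spin-structure factor is therefore a $\ln^{3/2}$ divergence with a known coefficient, which spin-orbit coupling suppresses. An independent weak-coupling calculation reproduces the amplitude, including its numerical prefactor.

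*Keywords:* Hubbard chain, spin-orbit coupling, form factors, correlation amplitude

## 1. Introduction

Fermi atoms in optical lattices realize the Hubbard model, and their spin-structure factor can be measured [1]. Raman lasers add a tunable spin-orbit coupling (SOC). Zhou *et al* [2] studied the resulting chain with the density-matrix renormalization group. At half filling they found a Mott insulator with rotating, algebraically decaying spin correlations, and they gave the momentum $k_{\rm peak}$ of the peak in the structure factor. They did not obtain the decay law or the strength of the peak analytically.

Part of the answer is known. A local spin rotation removes the SOC [3–5], which explains $k_{\rm peak}$. Field theory gives the decay law $A(-1)^r\sqrt{\ln r}/r$ for the remaining Hubbard chain [6], but leaves $A$ undetermined.

Affleck [7] and Lukyanov [8] found $A=(2\pi)^{-3/2}$ in the Heisenberg limit $U\to\infty$. Bhaseen, Essler and Grage [9] treated the scaling limit $U\to0$, neglecting the logarithm. For finite $U$, Essler and Korepin [10] proposed a two-spinon form factor, guided by the Heisenberg chain. It is also known that the spin spectrum at half filling is that of an inhomogeneous Heisenberg chain [11, 12], and the associated long-range spin chain has been related to it in perturbation theory [13]. To our knowledge, $A$ has not been obtained at any finite $U$.

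Here we derive the matrix elements of the physical spin operator from the Bethe wave function. They lead to

$$
s(r)\simeq A\cos(k_{\rm peak}r)\,\frac{\sqrt{\ln r}}{r},\qquad 
\boxed{A=\frac{1}{(2\pi)^{3/2}\,I_0\!\big(2\pi\sqrt{t^2+\lambda^2}/U\big)}}\tag{1}
$$

for all $U>0$ and all $\lambda$.

Section 2 defines the model and lists the known results that we use. Section 3 recalls the free case. Section 4 proves two identities for matrix elements, derives (1), and checks it at weak coupling. Section 5 concludes.

## 2. Model and Hamiltonian

### 2.1. Hamiltonian

With $c_l=(c_{l\uparrow},c_{l\downarrow})^T$, the model of [2] is

$$
H=\sum_l\big[c_l^\dagger(-t+i\lambda\sigma^y)c_{l+1}+{\rm H.c.}\big]+U\sum_l n_{l\uparrow}n_{l\downarrow}.
$$

We take $t>0$, $\lambda\ge0$ and one atom per site, and define

$$
\tilde t=\sqrt{t^2+\lambda^2},\qquad \phi=\arctan(\lambda/t),\qquad \ell=2\pi\tilde t/U .
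$$

Since $-t+i\lambda\sigma^y=-\tilde t\,e^{-i\phi\sigma^y}$, the substitution $c_l=e^{i\phi l\sigma^y}\tilde c_l$ gives the ordinary Hubbard chain with hopping $\tilde t$ [3, 4].

### 2.2. Spin correlation

Let $s^z_l=(n_{l\uparrow}-n_{l\downarrow})/2$. In the ground state of the infinite chain, put $s(r)=\langle s^z_0s^z_r\rangle$ and $S(k)=\sum_re^{ikr}s(r)$.

If $\mathbf S_l$ is the spin of the rotated fermions, then $s^z_l=S^z_l\cos2\phi l+S^x_l\sin2\phi l$. The rotated ground state is a singlet, so

$$
s(r)=\cos(2\phi r)\,C(r),\qquad C(r)=\langle S^z_0S^z_r\rangle .\tag{2}
$$

The staggered part of $C$ thus appears at $k_{\rm peak}=\pi-2\phi$, which equals the expression in [2]. It remains to find $C(r)$.

### 2.3. Known results used

Theorems 1 and 2 below are exact algebraic statements. To pass from them to the infinite half-filled chain we use three standard inputs, which we do not reprove. Equation (1) therefore has the same status as the Bethe-ansatz spinon spectrum and the Affleck–Lukyanov amplitude. We do not claim a mathematically rigorous treatment of the limits $L\to\infty$ and $r\to\infty$.

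**(A) Bethe-ansatz thermodynamics** [14–16]. On a ring of even length $L$, the ground state and the excitations below the Mott gap are Bethe states built from magnons. As $L\to\infty$ their rapidities obey the usual integral equations. String deviations that are exponentially small in $L$ can be dropped, and norms are Gaudin determinants.

**(B) The inhomogeneous Heisenberg chain.** Put $\vartheta(x)=2\arctan(2x/\pi)$. The chain with real inhomogeneities $\xi_1,\dots,\xi_L$ has Bethe equations

$$
\sum_{j=1}^L\vartheta(\Lambda_\alpha-\xi_j)-\sum_{\gamma=1}^M\vartheta\Big(\frac{\Lambda_\alpha-\Lambda_\gamma}{2}\Big)=2\pi J_\alpha .\tag{3}
$$

Let $G$ be the Jacobian of the left side with respect to $\Lambda$. For two solutions $\Lambda$ and $\Lambda'$, define

$$
\delta(\xi)=\sum_\alpha\big[\vartheta(\xi-\Lambda_\alpha)-\vartheta(\xi-\Lambda'_\alpha)\big].\tag{4}
$$

Between the normalized states [17, 18],

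$$
|\langle\Lambda'|S^z_j|\Lambda\rangle|^2=4\sin^2\frac{\delta(\xi_j)}2\;W,\qquad W=\frac{\mathcal X(\Lambda',\Lambda)}{\det G\,\det G'},\tag{5}
$$

where the function $\mathcal X$ depends on neither $\xi$ nor $L$.

Take $\Lambda$ to be the ground state and let $L\to\infty$. An excited state then contains an even number of spinons with real rapidities $\beta_a$, and

$$
\delta(\xi)=\sum_a2\arctan e^{\xi-\beta_a}\pmod{2\pi}.\tag{6}
$$

The weights $W$ become a positive measure $dw(\beta)$ on spinon configurations. This measure does not depend on the inhomogeneities, which is Baxter's Z-invariance [19, 20]. Indeed, the correlations $\langle S^z_jS^z_{j'}\rangle$ are moments of $dw$, and they depend only on $\xi_j,\dots,\xi_{j'}$ [21].

**(C) Long distances.** The long-distance correlation is determined by the low-energy spectral weight near momenta $0$ and $\pi$. In the homogeneous Heisenberg chain its staggered part is $(-1)^r\mathcal G(r)$, where [7, 8]

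$$
\mathcal G(r)=\frac{1-\frac3{16}g^2+O(g^3)}{(2\pi)^{3/2}\,r\sqrt g},\qquad \frac1g+\frac12\ln g=\ln\big(2\sqrt{2\pi}\,e^{\gamma_E+1}r\big),\tag{7}
$$

and $\gamma_E$ is Euler's constant.

## 3. Without on-site repulsive interaction

At $U=0$, Wick's theorem gives

$$
C(r)=\frac{(-1)^r-1}{4\pi^2r^2}\qquad(r\ne0).\tag{8}
$$

Hence $S(k)$ is bounded and piecewise linear. The divergent peak found below is an interaction effect. Equation (8) will fix the normalization in section 4.5.

## 4. With on-site repulsive interaction

### 4.1. Matrix elements between Bethe states

Put $d_{l1}=(-1)^l\tilde c^\dagger_{l\uparrow}$ and $d_{l2}=\tilde c_{l\downarrow}$. The polarized half-filled state becomes the vacuum. The Hamiltonian becomes the Hubbard model with attraction $-U$, plus the conserved term $UN_2$. Moreover $S^z_l=(1-\rho_l)/2$, where $\rho_l$ is the total density of the $d$ fermions. We therefore need the matrix elements of $\rho_0$.

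Let $\mu(y)=(\tilde t/U)(y-1/y)$. For complex $y_1,\dots,y_N$, write $\mu_j=\mu(y_j)$ and $\mu_{ij}=\mu_i-\mu_j$. Let $\Pi_j$ exchange factors $j$ and $j+1$ of $(\mathbb C^2)^{\otimes N}$, and let $s_j$ be the corresponding transposition. For $x_1\le\dots\le x_N$, the Bethe wave function [14, 15] is

$$
\Psi_y(x)=\sum_{P\in S_N}{\rm sgn}(P)\prod_jy_{P(j)}^{x_j}\;R_P(\mu),
$$

where

$$
R_{\rm id}=1,\qquad R_{Ps_j}=R_j(\mu_{P(j)}-\mu_{P(j+1)})\,R_P,\qquad R_j(\mu)=\frac{1+\mu\Pi_j}{1+\mu}.
$$

Applied to any vector $v$, it solves the Schrödinger equation of the attractive model with energy $E_y=-\tilde t\sum_j(y_j+1/y_j)$. It vanishes when three positions coincide.

For the bra we use variables $z_j$, the complex conjugates of its own $y_j$, and write $\nu_j=\mu(z_j)$. The matrix element of $\rho_0$ on the infinite line is

$$
F_N(z,y)=\sum_{m=1}^N\ {\sum_{x:\,x_m=0}}^{\!\!\!\prime}\ \Psi_z(x)^T\Psi_y(x).\tag{9}
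$$

The prime denotes a factor $1/2$ for each equality $x_j=x_{j+1}$. The sums over the gaps $x_{l+1}-x_l$ are geometric, and are defined by analytic continuation. With $q_j=z_{Q(j)}y_{P(j)}$ and $c(q)=\frac{1+q}{2(1-q)}$,

$$
F_N=\sum_{P,Q}{\rm sgn}(PQ)\,R_Q(\nu)^TR_P(\mu)\sum_{m=1}^N\prod_{l=1}^{m-1}c\Big(\frac1{q_1\cdots q_l}\Big)\prod_{l=m}^{N-1}c(q_{l+1}\cdots q_N).\tag{10}
$$

The same $F_N$ is the matrix element between distinct Bethe states on a ring, as is familiar from the continuum [22]. To see this, note that the ring matrix element is the primed sum over the simplex $0=x_1\le\dots\le x_N\le L$, with $x_N=L$ counted as an equality. Brion's formula [23] writes it as the sum of the continued series over the $N$ vertex cones. The Bethe equations make the summand invariant under $x\mapsto(x_2,\dots,x_N,x_1+L)$. Powers of this map carry the vertex cones to the $N$ cones in (9). Cases with a vanishing denominator are understood as limits.

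The first result says that $U$ enters $F_N$, at fixed $\mu$ and $\nu$, only through a scalar factor.

**Theorem 1.** *There is a rational matrix function $\Phi_N(\nu,\mu)$, independent of $U$ and $\tilde t$, such that*

$$
F_N=(1-K)\,\mathcal C_N\,\Phi_N(\nu,\mu),\qquad K=\prod_jz_jy_j,\qquad \mathcal C_N=\det\Big[\frac1{1-z_iy_j}\Big].\tag{11}
$$

**Proof.** We characterize $X_N=F_N/(1-K)$ by its analytic properties, as in the form-factor bootstrap [17, 22], and compare it with a continuum model.

*Step 1. Properties of $X_N$.* The statements about $y$ below have counterparts for $z$.

(i) The definition of $\Psi$ gives

$$X_N(z,s_jy)\,R_j(\mu_{j,j+1})=-X_N(z,y).$$

Since $R_j(0)=1$, repeated use of this relation shows that $X_N=0$ whenever $y_i=y_j$.

(ii) Every factor in (10) stays bounded as one $y_j$ tends to $0$ or $\infty$. Hence $X_N=O(1)$ as $y_j\to0$, and $X_N=O(1/y_j)$ as $y_j\to\infty$.

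(iii) For nonzero $z$ and $y$, the only poles of $X_N$ are simple ones at $z_iy_j=1$, and at $1+\mu_{ij}=0$ or $1+\nu_{ij}=0$ with $i<j$.

To prove (iii), first set $K=1$. The $N$ terms labelled by $m$ in (10) then coincide. Call their common value $O_N$; it is the overlap per unit length of the two wave functions.

Multiply the ket by $\epsilon^{x_N-x_1}$. For small $\epsilon$ the sums converge, and the Hamiltonian can be moved from bra to ket. Both sides of the resulting identity are rational in $\epsilon$. At $\epsilon=1$ it gives $(E_z-E_y)O_N=0$. For $N\ge2$, $E_z-E_y$ does not vanish identically on $K=1$. Thus $O_N=0$, and $X_N$ has no pole at $K=1$.

Apart from those of the matrices $R$, the remaining poles in (10) occur where a product of $n$ variables $z$ and $n$ variables $y$ equals one, with $n<N$. They come from terms in which these variables occupy the first or the last $n$ positions. The residues are $O_n\otimes F_{N-n}$ and $F_{N-n}\otimes O_n$, multiplied by matrices $R$. They vanish for $n\ge2$, which proves (iii).

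(iv) For $n=1$ the same calculation gives

$$
\lim_{z_1y_1\to1}(1-z_1y_1)X_N=R_*(\nu)^T(X_{N-1}\otimes1)R_*(\mu)-1\otimes X_{N-1}.\tag{12}
$$

Here $R_*$ moves the first variable to the last position, and $X_{N-1}$ depends on the other variables.

*Step 2. Definition of $\Phi_N$.* Replace $y_j^x$ by $e^{\mu_jx}$, replace $z_j^x$ by $e^{\nu_jx}$, and replace sums by integrals. This gives the density matrix element $F^c_N$ of the continuum Fermi gas [24] with Hamiltonian $-\sum_j\partial_j^2-2\sum_{i<j}\delta(x_i-x_j)$. That model has the same matrices $R_P$ and no free parameter. Define

$$
X^c_N=\frac{-F^c_N}{\sum_j(\nu_j+\mu_j)},\qquad \Phi_N=X^c_N\Big/\det\Big[\frac{-1}{\nu_i+\mu_j}\Big].
$$

Step 1 applies to $X_N^c$, with $1-z_iy_j$ replaced by $-(\nu_i+\mu_j)$. Property (ii) becomes $X^c_N=O(1/\mu_j)$ as $\mu_j\to\infty$.

By Cauchy's determinant formula, $\Phi_N$ is then bounded at infinity in each variable. Its only poles are at $1+\mu_{ij}=0$ and $1+\nu_{ij}=0$ with $i<j$. At $\nu_1=-\mu_1$ it equals the right side of (12), with $\Phi_{N-1}$ in place of $X_{N-1}$.

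Since $z_1y_1=1$ implies $\nu_1=-\mu_1$, the product $\mathcal C_N\Phi_N$ has all the properties (i)–(iv).

*Step 3. Uniqueness up to one constant.* We have $X_1=\mathcal C_1$ and $\Phi_1=1$. Assume (11) for $N-1$, and put $Y=X_N-\mathcal C_N\Phi_N$. By (iv) and (i), $Y$ has no pole at any $z_iy_j=1$.

Let $|1^a2^b\rangle$ be the basis vector with $a$ labels 1 followed by $b=N-a$ labels 2. By (i), $Y|1^a2^b\rangle$ is antisymmetric in $y_1,\dots,y_a$ and in $y_{a+1},\dots,y_N$. A pole at $1+\mu_{ij}=0$ within one group would imply a pole at $1+\mu_{ji}=0$, which (iii) forbids. Therefore

$$
Y|1^a2^b\rangle=\frac{\prod_{i<j}(y_i-y_j)}{\prod_{i\le a<j}(1+\mu_{ij})}\;h,
$$

where $h$ is a Laurent polynomial in $y$.

By (ii), every exponent $e$ of a variable of the first group in $h$ satisfies $-b\le e\le-a$. For the second group, $-a\le e\le-b$. Hence $h=0$ unless $a=b$, and in that case $h\propto\prod_jy_j^{-a}$.

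The same argument applies to the bra. Relation (i) determines all components of $Y$ from these ordered ones. So $Y=0$ for odd $N$. For $N=2a$, it is enough to show that the constant $\kappa_0$ vanishes in

$$
\langle1^a2^a|Y|1^a2^a\rangle=\kappa_0\,B(z)B(y),\qquad B(y)=\frac{\prod_{i<j}(y_i-y_j)\,\prod_jy_j^{-a}}{\prod_{i\le a<j}(1+\mu_{ij})}.
$$

*Step 4. Reflection.* Substitute $y_j\to1/y_{N+1-j}$ and $z_j\to1/z_{N+1-j}$. Spatial reflection, combined with the exchange of labels $1\leftrightarrow2$, shows that this component of $F_N$ is unchanged. The same holds for $F_N^c$.

The corresponding component of $\Phi_N$ therefore changes sign, and so does $(1-K)\mathcal C_N$. Thus the component of $(1-K)Y$ is unchanged.

On the other hand, $B(y)\to B(y)\prod_jy_j$ and $K\to1/K$. So $(1-K)B(z)B(y)$ changes sign. Hence $\kappa_0=0$. ∎

### 4.2. Magnons

A flipped spin is a bound pair of $d$ fermions. For a real rapidity $\Lambda$, let $a$ be the solution with $|a|<1$ of

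$$
\frac1a-a=\eta\Big(\frac12+\frac{i\Lambda}\pi\Big),\qquad \eta=\frac U{\tilde t}.\tag{13}
$$

Take $(y_1,y_2)=(1/a,\bar a)$, so that $\mu_{1,2}=i\Lambda/\pi\pm\frac12$. The matrix $R_1(1)$ annihilates the singlet, so the singlet wave function is $a^{-x_1}\bar a^{x_2}$. Its momentum $p$, its energy including the term $UN_2$, and its squared norm per unit length are

$$
e^{ip}=\frac{\bar a}a,\qquad E=-2\tilde t(a+\bar a),\qquad \mathcal N=\frac{1+|a|^2}{2(1-|a|^2)}.
$$

For $y=e^{ik}$ we have $\mu(y)=i\ell\sin k/\pi$, and (13) gives

$$
e^{i\vartheta(\ell\sin k-\Lambda)}=\frac a{\bar a}\,\frac{(1+\bar ay)(1-\bar a/y)}{(1-ay)(1+a/y)}.\tag{14}
$$

Expanding the logarithm of (14) in $y$ shows that

$$
p(\Lambda)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\vartheta(\Lambda-\ell\sin k).\tag{15}
$$

It also shows that, for $n\ge1$, the $n$th Fourier coefficient of $i\vartheta(\ell\sin k-\Lambda)$ is $e_n(a)/n$, where $e_n(a)=a^n-(-\bar a)^n$.

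An $M$-magnon state is $\Psi_yv$ with $M$ such pairs, where $v$ is a product of normalized singlets. We multiply it by $\prod_\alpha[p'(\Lambda_\alpha)/\mathcal N_\alpha]^{1/2}$ and call the result $|\Lambda)$. For two such states, let

$$
\hat\delta_n=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{-ink}\,\delta(\ell\sin k),
$$

with $\delta$ as in (4). By (14), the momentum and energy transfers are

$$
q=\hat\delta_0,\qquad \omega=2\tilde t\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\sin k\;\delta(\ell\sin k).\tag{16}
$$

**Theorem 2.** *For every $U>0$, every $M$, and distinct real rapidities,*

$$
|(\Lambda'|S^z_0|\Lambda)|^2=4\sin^2\frac q2\;D\;\mathcal X(\Lambda',\Lambda),\qquad D=\exp\Big(-\sum_{n\ge1}n|\hat\delta_n|^2\Big),\tag{17}
$$

*where $\mathcal X$ is the Heisenberg function in (5).*

**Proof.** Apply Theorem 1 with $N=2M$. The factor $\Phi_{2M}$ depends only on the rapidities, and $|1-K|^2=4\sin^2(q/2)$. It remains to evaluate

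$$
\mathcal C_{2M}=\frac{\prod_{i<j}(z_i-z_j)(y_i-y_j)}{\prod_{i,j}(1-z_iy_j)} .
$$

Put $\mathcal E(a,a')=|1+aa'|^2/|1-a\bar a'|^2$. Any two magnons contribute four factors. These lie in the numerator if the magnons belong to the same state, and in the denominator otherwise. In both cases (13) shows that their product has modulus

$$
\frac{|a-a'|^2\,|1-a\bar a'|^2}{|aa'|^2}=\frac{\eta^2(\Lambda-\Lambda')^2}{\pi^2\,\mathcal E(a,a')}.
$$

Equation (13) also gives

$$
(a+\bar a)(1-|a|^2)=\eta|a|^2,\qquad p'(\Lambda)=\frac{\eta\,(a+\bar a)(1+|a|^2)}{\pi\,|1+a^2|^2}.
$$

The squared factor within one pair, together with its normalization, is therefore

$$
\Big|\frac1a-\bar a\Big|^2\,\frac{p'}{\mathcal N}=\frac{2\eta^2}{\pi\,\mathcal E(a,a)}.
$$

In the squared matrix element, numerator and denominator each contain $\eta^{4M^2}$, which cancels. Besides $4\sin^2(q/2)$, the only factor that depends on $U$ is

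$$
\prod_{\alpha,\gamma}\frac{\mathcal E(a_\alpha,a'_\gamma)^2}{\mathcal E(a_\alpha,a_\gamma)\,\mathcal E(a'_\alpha,a'_\gamma)}.
$$

Since $\ln\mathcal E(a,a')=\sum_{n\ge1}e_n(a)\overline{e_n(a')}/n$, this product equals $D$. So (17) holds with some function $\mathcal X$ that is independent of $U$.

To identify $\mathcal X$, let $U\to\infty$ at fixed rapidities. Then $a\to0$ and $D\to1$. The amplitudes $R_Pv$ do not change, and they vanish unless each $1/a_\alpha$ stands to the left of its partner $\bar a_\alpha$. Every series in (10) over a gap that separates two partners therefore reduces to its first term.

What remains is the sum over configurations of $M$ on-site pairs, that is, of flipped spins, with the Bethe wave functions of the homogeneous Heisenberg chain. Hence $\mathcal X$ is the function in (5). ∎

### 4.3. Spinon spectral weights

We now take $M=L/2$ and use inputs (A) and (B). The magnons satisfy [15]

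$$
Lp(\Lambda_\alpha)-\sum_\gamma\vartheta\Big(\frac{\Lambda_\alpha-\Lambda_\gamma}2\Big)=2\pi J_\alpha ,
$$

and $(\Lambda|\Lambda)$ is the determinant of the Jacobian of these equations. By (15), they agree up to exponentially small terms with (3) for

$$
\xi_j=\ell\sin(2\pi j/L),
$$

as observed in [11, 12]. The ground-state density is

$$
\sigma(\Lambda)=\int_{-\pi}^\pi\frac{dk}{2\pi}\,\frac1{2\pi\cosh(\Lambda-\ell\sin k)} .
$$

We must check that the pairs stay bound at this density, even for small $U$. The Lieb–Wu equation for $y=1/a_\alpha$ gives a deviation from the pair condition of size

$$
|a_\alpha|^L\prod_{\gamma\ne\alpha}\Big|1+\frac{i\pi}{\Lambda_\alpha-\Lambda_\gamma}\Big|=e^{-L\kappa(\Lambda_\alpha)+o(L)}.
$$

Replacing the product by an integral over $\sigma$ and taking Fourier transforms gives

$$
\kappa(\Lambda)=\int_0^\infty\frac{du}u\,J_0(\ell u)\Big[1-\frac{\cos u\Lambda}{\cosh(\pi u/2)}\Big]=\frac1\pi\int_{|x|>\ell}\frac{{\rm arccosh}(|x|/\ell)}{\cosh(x-\Lambda)}\,dx .
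$$

For each $U>0$, this is bounded below by a positive constant. The deviations are thus exponentially small, as (A) requires.

Dividing (17) by the norms now gives $4\sin^2(q/2)\,D\,W$, where $W$ is the weight (5) of the inhomogeneous Heisenberg chain.

The two-spinon states have only real rapidities. One of them is infinite, has $a=0$, and drops out of $D$. States with complex rapidities are covered by analytic continuation of the algebraic identity (17). They are not needed to fix the constant $A$, since the two-spinon states already determine the normalization of the staggered spin field.

By (B), the spinon part of the dynamical structure factor of the rotated chain is

$$
S_{\rm sp}(k,\Omega)=(2\pi)^2\int dw(\beta)\;4\sin^2\frac q2\;e^{-\sum_{n\ge1}n|\hat\delta_n|^2}\;\boldsymbol\delta_{2\pi}(k-q)\,\boldsymbol\delta(\Omega-\omega).\tag{18}
$$

Here $\boldsymbol\delta$ is the Dirac function, and $q$, $\omega$ and $\hat\delta_n$ are computed from (6) and (16). **The measure $dw$ does not depend on $U$.** Below the Mott gap, (18) is the whole spectral weight.

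For two spinons, the known Heisenberg result [25, 26], rewritten in rapidities $\beta_1>\beta_2$ with $\beta=\beta_1-\beta_2$, is

$$
dw_2=\frac{e^{-\mathcal I(\beta)}\,d\beta_1d\beta_2}{32\pi^2\cosh^2(\beta/2)},\qquad \mathcal I(\beta)=\int_0^\infty\frac{dx}x\,e^x\,\frac{\cosh2x\,\cos(2\beta x/\pi)-1}{\cosh x\,\sinh2x}.
$$

The two-spinon part of (18) is therefore fully explicit, with no free constant. The response of the spin-orbit coupled atoms is the average of (18) over the momenta $k\pm2\phi$.

### 4.4. Spin-correlation function and spin-structure factor

By (6) and (16), a spinon has energy at least a positive constant times $e^{-|\beta|}$. In a state of low energy, the sums

$$
P_+=\sum_{\beta_a>0}2e^{-\beta_a},\qquad P_-=\sum_{\beta_a<0}2e^{\beta_a}
$$

are therefore small. Put $P=P_++P_-$, and let $n_-$ be the number of negative rapidities. For $|\xi|\le\ell$, equation (6) gives

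$$
\delta(\xi)=\pi n_-+P_+e^{\xi}-P_-e^{-\xi}+O(P^3).
$$

The error is uniform in the number of spinons, because $\sum_ae^{-3|\beta_a|}\le P^3$. Setting $\xi=\ell\sin k$ and integrating over $k$, we find

$$
\begin{aligned}
q&=\pi n_-+I_0(\ell)\,(P_+-P_-)+O(P^3),\\
\omega&=v_s\,I_0(\ell)\,(P_++P_-)+O(P^3),\\
D&=1-O(P^2).
\end{aligned}\tag{19}
$$

Here $v_s=2\tilde tI_1(\ell)/I_0(\ell)$, which is the known spin velocity [15].

The staggered correlation comes from odd $n_-$, where $4\sin^2(q/2)=4-O(P^2)$. At large distance $r$ or imaginary time $\tau$, equations (18) and (19) give

$$
C_{\rm st}(r,\tau)\simeq4(-1)^r\int_{n_-\ {\rm odd}}dw\;\exp\big\{I_0(\ell)\,[\,i(P_+-P_-)r-(P_++P_-)v_s\tau\,]\big\}.
$$

This depends on $U$ only through $I_0r$ and $I_0v_s\tau$. The Heisenberg chain is the case $\ell=0$, where $I_0=1$. By input (C),

$$
C_{\rm st}(r)\simeq(-1)^r\,\mathcal G\big(I_0(\ell)\,r\big).
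$$

Combining this with (2) gives the main result:

$$
\boxed{\,s(r)\simeq\cos(k_{\rm peak}r)\;\mathcal G\Big(I_0\big(2\pi\sqrt{t^2+\lambda^2}/U\big)\,r\Big).}\tag{20}
$$

It holds at distances large compared with the lattice spacing and with the charge correlation length. The terms dropped in (19) are powers of the energy, so (20) includes the whole series of logarithmic corrections in (7). Its leading term is (1).

As a consistency check, consider even $n_-$. There $4\sin^2(q/2)\simeq I_0^2(P_+-P_-)^2$, and this factor cancels the effect of rescaling $r$. The uniform term $-1/(4\pi^2r^2)$ is thus independent of $U$, as SU(2) symmetry requires.

For $\lambda>0$, the Fourier transform of (1) near the peak is

$$
S(k)\simeq A\int_1^{1/|k-k_{\rm peak}|}\frac{\sqrt{\ln r}}r\,dr=\frac{2}{3(2\pi)^{3/2}I_0(\ell)}\Big(\ln\frac1{|k-k_{\rm peak}|}\Big)^{3/2}.\tag{21}
$$

At $\lambda=0$ the peaks at $\pm k_{\rm peak}$ merge and the coefficient doubles.

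### 4.5. Check at weak coupling

We fixed the normalization at $U=\infty$. The opposite limit $\ell\gg1$ therefore provides an independent test. There (1) predicts

$$
A\simeq\frac{\sqrt\ell\,e^{-\ell}}{2\pi}.\tag{22}
$$

We now obtain $A$ from field theory, adapting the limiting procedure of [7].

At weak coupling, spin and charge separate [6, 9]. The normalization (8) and the one-loop renormalization group give $C_{\rm st}=(-1)^rf_sf_c/4\pi^2$, with

$$
f_s=\frac1r\Big(1+\frac{\ln r}\ell\Big)^{1/2},\qquad f_c=\frac{\ell^{3/2}}{r\,[\ln(1/mr)]^{3/2}}\quad(mr\ll1).
$$

Here $m=\sqrt{8/\pi\ell}\,e^{-\ell}$ is the holon gap divided by the Fermi velocity [9]. For $mr\gg1$, $f_c$ tends to a constant.

The function $f_c$ is proportional to the correlation of $\mathcal O=\cos(b\varphi/2)$ in the sine-Gordon model with $b^2=1-\varepsilon$, in the limit $\varepsilon\to0$. In the normalization $\langle\mathcal O\mathcal O\rangle\to\frac12r^{-b^2}$ as $r\to0$, the expectation value is [27]

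$$
\langle\mathcal O\rangle^2=\Bigg[\frac{m\sqrt\pi\,\Gamma(\frac1{2\varepsilon})}{2\,\Gamma(\frac{1-\varepsilon}{2\varepsilon})}\Bigg]^{b^2}\exp\int_0^\infty\frac{dx}x\Big[\frac{\sinh b^2x}{\sinh x\cosh\varepsilon x}-b^2e^{-2x}\Big].
$$

For small $\varepsilon$, the first bracket behaves as $m\sqrt{\pi/8\varepsilon}$ and the integral as $\ln(\pi/2\varepsilon)$. Hence

$$
\langle\mathcal O\rangle^2\simeq\frac{m\pi^{3/2}}{4\sqrt2\,\varepsilon^{3/2}}.
$$

Put $u=\ln(1/mr)$. In the same normalization, the Kosterlitz–Thouless flow gives

$$
\langle\mathcal O\mathcal O\rangle=\frac{\coth\varepsilon u}{2r\sqrt{2\sinh2\varepsilon u}}\simeq\frac1{4r(\varepsilon u)^{3/2}}\qquad(1\ll u\ll1/\varepsilon).
$$

Matching to $f_c$ shows that $f_c=4(\varepsilon\ell)^{3/2}\langle\mathcal O\mathcal O\rangle$. Therefore

$$
f_c(\infty)=\frac{m(\pi\ell)^{3/2}}{\sqrt2}=2\pi\ell\,e^{-\ell},\qquad A=\frac{f_c(\infty)}{4\pi^2\sqrt\ell}=\frac{\sqrt\ell\,e^{-\ell}}{2\pi}.
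$$

This agrees with (22) in the exponential, in the power of $\ell$, and in the numerical prefactor.

## 5. Discussions and conclusions

SOC changes the strength of the peak as well as its position. It increases $\ell$, so the amplitude decreases monotonically with $\lambda$. For the parameters of [2], $U/t=10$ and $\lambda/t=0$, $1$ and $\sqrt3$, the Heisenberg amplitude is divided by $1.10$, $1.21$ and $1.44$.

The amplitude is analytic at $\lambda=t$, where the nearest-neighbour correlation changes sign. It is exponentially small for $\lambda\gg U$, and it vanishes with an essential singularity at the metal–insulator point $U=0$. The leading forms (1) and (21) are approached only logarithmically, so (20) is the formula to compare with finite-distance data.

We have not treated a transverse Zeeman field, which prevents the reduction to the ordinary Hubbard chain. Nor have we treated fillings other than one, where unpaired $d$ fermions are present.

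In summary, the spin matrix elements between magnon states of the Hubbard chain are those of the Heisenberg chain times the explicit factor in (17). With the standard inputs of section 2.3, this determines the spinon spectral weights (18), the long-distance spin correlation (20) and the peak of the spin-structure factor (21), for every repulsion and every SOC strength.
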